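\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Tbin}{\mathbb T_2}
\newcommand{\Tc}{\mathbb T_2^{\mathrm c}}
\newcommand{\tx}{\mathfrak x}
\newcommand{\Sh}{\mathfrak S}
\newcommand{\Cl}{\mathfrak C}
\newcommand{\Pm}{\mathcal P}
\newcommand{\Mm}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\pstep}[1]{\par\smallskip\noindent\emph{#1.}\ }

\title[Shape distributions and universal convex sets]{Shape distributions of algebraic measure trees\\ and universal convex sets}
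\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sampling $m$ points from a binary algebraic measure tree gives a distribution on cladograms. The mixtures of these distributions are the $m$-leaf marginals of sampling consistent families of random trees. We ask which distributions occur, and prove a universality theorem. For every $d$ there is one sample size $m$ such that \emph{every} compact subset of $[0,1]^d$ is a linear image of the set of optimal solutions of a linear extremal problem for $m$-leaf shapes. In particular, every compact convex subset of the cube is a linear image of a face of one and the same set of marginals. The problems with rational coefficients give exactly the effectively closed sets.

We also show that, for a fixed $m$, the validity of linear inequalities between shape probabilities is undecidable, although the set of shape distributions can be approximated in polynomial time. The proofs rest on a comb whose subtree masses carry out the computation of a Turing machine. The same construction gives universality and undecidability for pattern densities of permutations, and universality for subgraph densities of graphs.
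\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

A large tree is often studied by sampling a few of its leaves and recording the subtree they span. In phylogenetics this is forced by the data, since only some species are observed. It led Aldous \cite{Ald96} to single out the \emph{sampling consistent} families of random trees, for which deleting a random leaf from the tree with $n$ leaves gives the tree with $n-1$ leaves. In extremal combinatorics, the same frequencies are the tree analogue of subgraph densities.

L\"ohr and Winter \cite{LW21} constructed the limit objects for this way of looking at trees. A binary \emph{algebraic measure tree} is a set with a branch point map and a probability measure. The shape of the subtree spanned by $m$ sampled points has a law $\Sh_m$, and these laws induce a compact metrizable topology on the space $\Tbin$ of such trees \cite[Theorem~3]{LW21}. Every sampling consistent family converges in law to a random element of the closed subspace $\Tc$ of trees with non-atomic measure \cite[Section~6]{LW21}. This describes a family through all of its marginals at once. The present paper is about the information contained in a single marginal.

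Let $\Cl_m$ be the finite set of cladograms, that is, of unrooted binary trees with $m$ leaves labelled bijectively by $1,\dots,m$.

\begin{definition}[profile]
The \emph{profile} of order $m$ and its convex hull are the compact sets
\begin{equation}
 \Pm_m:=\{\Sh_m(\tx):\tx\in\Tc\}\subseteq\R^{\Cl_m},\qquad \Mm_m:=\operatorname{conv}\Pm_m .
\end{equation}
\end{definition}

The set $\Pm_m$ consists of the limits of the shape frequencies of large finite trees. The set $\Mm_m$ consists of the laws of the (randomly labelled) $m$-leaf tree in a sampling consistent family. Indeed, such a law is the expectation of $\Sh_m$ under the limit law on $\Tc$, and conversely, sampling from a random element of $\Tc$ gives a sampling consistent family. To describe $\Mm_m$ is thus the truncated moment problem for random trees. The dual problem is to find all linear inequalities between shape probabilities.

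For exchangeable $0$--$1$ sequences, the corresponding set is the convex hull of the moment curve, and it is described by two Hankel matrices. One may hope for an explicit answer for trees as well, because the shape frequencies of a rooted tree are polynomials in those of its two principal subtrees. This recursion does make $\Pm_m$ easy to approximate: precision $\eps$ can be reached in time polynomial in $1/\eps$ (Theorem~\ref{t:approx}).

Our main result (Theorem~\ref{t:univ}) shows that the exact shape of the profile is nevertheless subject to no restriction at all. For every $d\in\N$ there are a sample size $m$ and a linear map $\pi\colon\R^{\Cl_m}\to\R^d$ with the following property. For \emph{every} compact $K\subseteq[0,1]^d$ there is a linear functional $\varphi$, non-negative on $\Pm_m$, such that
\begin{equation}\label{e:main}
 \pi\bigl(\{p\in\Pm_m:\varphi(p)=0\}\bigr)=K .
\end{equation}
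Neither $m$ nor $\pi$ depends on $K$. We also determine exactly which sets arise when $\varphi$ has rational coefficients. They are the sets in the following class.

\begin{definition}[effectively closed sets]
A compact set $K\subseteq\R^d$ is \emph{effectively closed} if some algorithm lists open boxes with rational corners whose union is $\R^d\setminus K$.
\end{definition}

Our second result on the exact profile (Theorem~\ref{t:undec}) concerns the dual problem. There is an $m$ for which no algorithm decides whether a given rational linear inequality holds on $\Pm_m$. The two theorems have the following consequences.
\begin{itemize}
\item The set $\Mm_m$ is a universal convex set. Every non-empty compact convex subset of $[0,1]^d$ is the image under $\pi$ of one of its exposed faces.
\item For large $m$, neither $\Pm_m$ nor $\Mm_m$ is semialgebraic, or definable in any o-minimal structure.
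\item The optimal values of extremal problems for trees with rational objective and rational constraints are exactly the upper semicomputable real numbers.
\item No sound proof system, and in particular no calculus of rational sum-of-squares certificates, proves all true inequalities between shape probabilities.
\end{itemize}

The construction uses very little of the tree, and therefore applies to other limit theories (Theorem~\ref{t:other}). Universality and undecidability both hold for pattern densities of permutations. Universality also holds for subgraph densities of graphs, and so for the marginals of exchangeable random graphs.

The main obstacle is that a tree contains no grid on which a computation could be drawn. Moreover, a finite sample cannot tell whether two branch points are consecutive. We get around both difficulties by storing the configuration of a machine in a few real numbers, namely discounted sums over the teeth of a comb. A discounted sum can be evaluated with or without its first term. Hence two \emph{consecutive} configurations are visible from a \emph{single} branch point, and one polynomial identity, imposed at all branch points, makes the comb compute.

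The sample sizes we obtain are very large, and we say nothing about small $m$. Our functionals are linear combinations of many shapes. The maximal frequency of a single shape is not covered by our results.

\medbreak
\noindent{\bf Related work. }Representation theorems for sampling consistent families are given in \cite{HMPW08} for Markov branching trees, and in \cite{EGW17,FHP18} for general rooted trees. Shape probabilities are the test functions through which the Aldous diffusion is constructed in \cite{LMW20}. The sets of finite marginals were studied by Hollering and Sullivant \cite{HS22}, who describe the case of rooted trees with four leaves. Czabarka, Sz\'ekely and Wagner \cite{CSW17} began the study of the maximal frequency of a shape, its \emph{inducibility}, and asked about the arithmetic nature of these numbers; see also \cite{DOW19}. Brosch and Puges \cite{BP24} adapted Razborov's flag algebras \cite{Raz07} to binary trees and computed outer approximations of two-dimensional profiles.

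The closest results concern graphs. Hatami and Norine \cite{HN11} proved that linear inequalities between homomorphism densities are undecidable, by a reduction from Hilbert's tenth problem. Their method has been carried over to other settings, for instance to product symmetric polynomials in \cite{ABDR23}. Cooper, Kr\'al' and Martins \cite{CKM18} showed that every graphon is contained in one that is determined by finitely many densities, and Grzesik, Kr\'al' and Lov\'asz \cite{GKL20} built on this to disprove a conjecture on extremal graphs. These two constructions lay out data in the two-dimensional domain of a graphon, which has no counterpart in a tree. We are not aware of an earlier statement of the form \eqref{e:main}, or of the characterization of the rational case, for any of the three theories. A finite-dimensional convex set that is universal for convex sets of a lower dimension was constructed, for that purpose, by Grz\k{a}\'slewicz \cite{Grz81}.

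We borrow three tools. Imposing a local rule through a vanishing sum of squares is the basic device of finite forcibility \cite{LS11}. Defining parts of a graphon by density equations follows \cite{GKV19}. Coding the stacks of a machine by real numbers on which the instructions act affinely is due to Moore \cite{Moo90}; see also \cite{KCG94}.

\medbreak
\noindent{\bf Outline. }In Section~\ref{S:poly}, we develop a calculus for sums over branch points and prove the approximation result (Theorem~\ref{t:approx}).

In Section~\ref{S:comp}, we show that polynomial conditions on a labelled subset of $(0,1)$ can simulate a Turing machine (Proposition~\ref{p:sim}). This section does not involve trees.

In Section~\ref{S:univ}, we realize labelled sets as combs, and prove universality (Theorem~\ref{t:univ}) and undecidability (Theorem~\ref{t:undec}).

In Section~\ref{S:other}, we treat permutations and graphs (Theorem~\ref{t:other}). In Section~\ref{S:ex}, we derive the consequences listed above.

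\section{Shape polynomials}\label{S:poly}

In this section we collect the functionals of a tree that can be computed from finite samples. We then show that finite trees approximate the profile efficiently.

\subsection{Sums over branch points}

Let $\tx=(T,c,\mu)\in\Tc$. The tree has countably many branch points, and removing one of them leaves three components, which we call \emph{branches}. Points sampled from $\mu$ are almost surely distinct and are not branch points. Their \emph{shape} is the cladogram they span. Here a sampled point lying on the path between two others counts as a leaf attached to that path \cite[Section~5.1]{LW21}. The law of the shape of $m$ points is $\Sh_m(\tx)$.

A \emph{shape polynomial} of order $m$ is a function $\tx\mapsto\varphi(\Sh_m(\tx))$ with $\varphi$ linear. It is \emph{rational} if $\varphi$ has rational coefficients. A shape polynomial of order $m$ also has every larger order. Sums and products of rational shape polynomials are rational shape polynomials, because two independent samples form one larger sample.

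We regard a branch $A$ as a tree rooted at the removed point. Its mass is denoted by the corresponding lower case letter, $a=\mu(A)$. For a rooted cladogram $s$ with $n\ge0$ labelled leaves, let $t(s,A)$ be the $\mu^{\otimes n}$-measure of the set of samples in $A^n$ whose rooted shape is $s$. For $n=0$ this is $1$, and for $n=1$ it is $a$.

\begin{definition}[branch polynomials]
A \emph{branch polynomial} is a rational linear combination of the functions $t(s,\cdot)$. It is \emph{proper} if only cladograms with at least two leaves occur in it.
\end{definition}

As before, branch polynomials form an algebra, and the proper ones form an ideal. Each branch polynomial is bounded uniformly over all trees. At a branch point inside $A$, the two branches pointing away from the root are called \emph{upper}. We write $\sum_{(A_1,A_2)}$ for the sum over all branch points in $A$ and both orderings of their upper branches. Similarly, $\sum_{(A,B,C)}$ is the sum over all branch points of $T$ and all six orderings of their branches. The sets $A_1\times A_2$ are pairwise disjoint, and so are the sets $A\times B\times C$. Therefore
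\begin{equation}\label{e:summable}
 \sum_{(A_1,A_2)}a_1a_2\le1,\qquad\sum_{(A,B,C)}abc\le1 .
\end{equation}

\begin{lemma}[sums over branch points]\label{l:calc}
Let $F_1,F_2,F_3$ be proper branch polynomials.
\begin{enumerate}[(i)]
\item $A\mapsto\sum_{(A_1,A_2)}F_1(A_1)F_2(A_2)$ is a proper branch polynomial.
\item $\tx\mapsto\sum_{(A,B,C)}F_1(A)F_2(B)F_3(C)$ is a rational shape polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, let $F_i=t(s_i,\cdot)$, where the $s_i$ have disjoint label sets of size at least two. Let $s$ be the rooted cladogram with principal subtrees $s_1$ and $s_2$. The vertex of $s$ that joins them is not adjacent to a sampled leaf, so in a sample of shape $s$ it corresponds to a branch point of the tree. Hence a sample has shape $s$ if and only if the two subsamples lie in the two upper branches of some branch point, and have shapes $s_1$ and $s_2$ there. The sample determines this branch point, so the sum in (i) equals $t(s,A)$. In the same way, the sum in (ii) is the probability of the cladogram obtained by joining $s_1,s_2,s_3$ at one vertex.
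\end{proof}

We will use the proper branch polynomials
\begin{equation}
 \kappa_1(A):=\sum_{(A_1,A_2)}a_1^2a_2^2,\qquad \kappa_2(A):=\sum_{(A_1,A_2)}\kappa_1(A_1)\kappa_1(A_2).
\end{equation}
They are the measures of the balanced shapes with four and eight leaves, so both lie in $[0,a^2]$. A \emph{ray} is a branch without branch points. On rays, $\kappa_1$ vanishes. If every branch point in $A$ has a ray among its upper branches, then $\kappa_2(A)=0$.

\subsection{Approximation by finite trees}

\begin{theorem}[polynomial-time approximation]\label{t:approx}
For fixed $m$, a finite set of rational points within Hausdorff distance $\eps$ of $\Pm_m$ can be computed in time polynomial in $1/\eps$.
\end{theorem}

\begin{proof}
For a cladogram $s$ with $N\ge m$ leaves, let $f(s)\in\R^{\Cl_m}$ be the law of the shape of $m$ distinct random leaves. Replacing every leaf of $s$ by a ray of mass $1/N$ gives a point of $\Pm_m$ within $O(1/N)$ of $f(s)$. Conversely, let $s$ be the shape of $N$ points sampled from $\tx$. Then $f(s)$ is a $U$-statistic with mean $\Sh_m(\tx)$, and its coordinates have variance $O(1/N)$. Hence $\{f(s):s\in\Cl_N\}$ is within Hausdorff distance $O(N^{-1/2})$ of $\Pm_m$.

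It remains to compute this set. To a rooted binary tree with $n\le N$ leaves, associate the vector that counts, for each unlabelled rooted shape with at most $m$ leaves, the sets of leaves spanning it. This vector has a fixed number of entries, each at most $N^m$, so it takes polynomially many values. The vector of a tree is a fixed quadratic function of the vectors of its two principal subtrees. The sets of all values can therefore be computed for $n=1,\dots,N$ in turn. Forgetting the root gives the points $f(s)$.
\end{proof}

\begin{corollary}[rational problems have effectively closed solution sets]\label{c:eff}
If $\varphi\colon\R^{\Cl_m}\to\R$ and $\pi\colon\R^{\Cl_m}\to\R^d$ are rational linear maps, then $\pi(\{p\in\Pm_m:\varphi(p)=0\})$ is effectively closed.
\end{corollary}

\begin{proof}
Let $C\in\N$ be a Lipschitz constant for both maps. By compactness, a closed rational box $I$ misses the set if and only if, for some rational $\eps>0$, every point $p$ of the $\eps$-approximation satisfies $|\varphi(p)|>C\eps$ or $\operatorname{dist}(\pi(p),I)>C\eps$. These boxes can be listed, and their interiors cover the complement.
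\end{proof}

\section{Labelled sets that compute}\label{S:comp}

In this section we simulate a machine by a labelled subset of $(0,1)$. The points with label $0$ serve as a clock, and the other labels correspond to registers. Subsection~\ref{s:reg} introduces the registers, Subsection~\ref{s:mach} the machine, and Subsection~\ref{s:sim} the equations that connect them.

From now on we fix $d\in\N$ and put
\begin{equation}
 D:=d+4,\qquad k:=2D+7,\qquad\theta:=2^{-k},\qquad r:=\frac1{100(D+1)} .
\end{equation}
Implicit constants depend only on $d$ and on the expressions under consideration.

\subsection{Expressions and registers}\label{s:reg}

\begin{definition}[lacunary and spacious sets]
A \emph{labelled set} is a set $L\subseteq(0,1)$ with a partition $L=L_0\uplus\dots\uplus L_D$. It is \emph{lacunary} if $l'\ge(1+r)l$ for all $l<l'$ in $L$. It is \emph{spacious} if $L\subseteq(0,\frac14]$ and $l'\ge(1+4r)l$ for all $l<l'$ in $L$. The elements of $L_0$ are called \emph{clock points}.
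\end{definition}

For lacunary $L$ we have
\begin{equation}\label{e:lac}
 \sum_{l\in L,\;l\le x}l^k\le\frac{1+r}{r}\,x^k .
\end{equation}

\begin{definition}[expressions]
\emph{Expressions} are built from rational constants and a variable $x$ by sums, products and the operators $\Sigma_0,\dots,\Sigma_D$. Their values on a lacunary set $L$, at $x\in[0,1]$, are defined by
\begin{equation}
 (\Sigma_iF)(L,x):=\sum_{l\in L_i,\;l<x}l^kF(L,l).
\end{equation}
An expression is \emph{closed} if it is a polynomial in expressions of the form $\Sigma_iF$. In this case we write $F(L):=F(L,1)$.
\end{definition}

By \eqref{e:lac}, each expression is bounded uniformly in $L$ and $x$. We often omit $L$ from the notation. Define
\begin{equation}
 p_i:=\Sigma_i1,\qquad q_i:=\Sigma_0p_i .
\end{equation}
For $i=1,\dots,D$, let $z_i:=\frac12+\frac{i}{2(D+1)}$ and $\alpha_i:=z_i^k(1-\theta)^{-1}(1-\theta^2)^{-1}$. Fix a rational $\eps>0$ such that every number within $3\eps$ of $z_i^k$ has a $k$-th root within $r$ of $z_i$. The \emph{registers} $y,y^+,Y\in\R^D$ are defined by
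\begin{equation}\label{e:regs}
\begin{aligned}
 \alpha_i+\eps\, y_i(x)&=x^{-2k}q_i(x)+x^{-k}p_i(x),\\
 \alpha_i+\eps\, y_i^+(x)&=(x/2)^{-2k}q_i(x),\\
 \alpha_i+\eps\, Y_i&=4^{2k}q_i(1).
\end{aligned}
\end{equation}
Thus $x^{2k}y_i$ and $x^{2k}y_i^+$ are expressions, and $Y_i$ is a closed expression. By \eqref{e:lac}, there is a constant $C_0$, depending only on $d$, such that for all lacunary $L$
\begin{equation}\label{e:bound}
 |y_i(x)|\le C_0,\qquad|y_i^+(x)|\le C_0 .
\end{equation}
If $l'<l$ are consecutive clock points, then $q_i(l)=q_i(l')+(l')^kp_i(l')$. Hence
\begin{equation}\label{e:next}
 \alpha_i+\eps\, y_i^+(l)=(2l'/l)^{2k}\bigl(\alpha_i+\eps\, y_i(l')\bigr).
\end{equation}
In particular, $y^+(l)=y(l')$ if $l'=l/2$. This is how the next configuration is seen from the present clock point. Similarly, if $l'$ is the largest clock point, then
\begin{equation}\label{e:first}
 \alpha_i+\eps\, Y_i=(4l')^{2k}\bigl(\alpha_i+\eps\, y_i(l')\bigr).
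\end{equation}

\begin{lemma}[every sequence can be stored]\label{l:store}
For every sequence $(w(j))_{j\ge0}$ in $[0,1]^D$ there is a spacious set whose clock points are $l_j=2^{-j-2}$, $j\ge0$, and which satisfies $y(l_j)=w(j)$ for all $j$.
\end{lemma}

\begin{proof}
Fix $i$ and put
\[
 \sigma(j):=\alpha_i+\eps w_i(j),\qquad s(j):=\sigma(j)-\theta^2\sigma(j+1),\qquad u(j):=s(j)-\theta s(j+1).
\]
Then $|u(j)-z_i^k|\le3\eps$. Let $L_i:=\{l_ju(j)^{1/k}:j\ge0\}$. After division by $l_j$, the points of $L$ in $[l_{j+1},l_j]$ are $\frac12$, $1$, and one point within $r$ of each $z_i$. They are at least $48r$ apart, so $L$ is spacious. Summing telescoping series gives
\[
 l_j^{-k}p_i(l_j)=\sum_{n\ge0}\theta^nu(j+n)=s(j),\qquad
 \alpha_i+\eps\,y_i(l_j)=\sum_{n\ge0}\theta^{2n}s(j+n)=\sigma(j).\qedhere
\]
\end{proof}

\subsection{The machine}\label{s:mach}

Our machines have finitely many states, two work stacks, an oracle stack, and $d$ input streams. Each stack and each stream holds an infinite binary sequence. The work stacks start with zeros. Together they form a two-sided tape, so the model can perform every Turing computation. Each state carries one instruction: push a given bit on a work stack, pop a bit from a stack and branch on it, or read the next bit of an input and branch on it. The exception is the \emph{rejecting} state, in which the machine stays forever and does nothing. The inputs are binary expansions of the coordinates of a point $z\in[0,1]^d$.

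Fix an enumeration of the oracle programs that list open rational boxes in $\R^d$. A sequence $o\in\{0,1\}^\N$ is \emph{admissible} if it starts with $1^e0$ for some $e\ge0$. In this case let $K_o$ be the set of points of $[0,1]^d$ that lie in none of the boxes listed by program $e$, when the rest of $o$ is its oracle. Every compact $K\subseteq[0,1]^d$ is of the form $K_o$, since the oracle can supply the list. If $K$ is effectively closed, $o$ can be chosen with finitely many ones.

\begin{lemma}[a universal machine]\label{l:machine}
There is a machine which, for every admissible content $o$ of the oracle stack, rejects if and only if $z\notin K_o$. If it does not reject, it reads every input infinitely often.
\end{lemma}

\begin{proof}
The machine first pops $1^e0$ and then works in rounds. In each round it reads one more bit of every input and simulates one more step of program $e$. It rejects if the closed dyadic cube determined by the bits read so far is contained in a box listed so far. The cubes contain $z$ and shrink to it, so this happens if and only if $z$ lies in a listed box.
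\end{proof}

We fix this machine and code its configurations by points of $[0,1]^D$. Register $i\le d$ holds the number whose binary expansion is the unread part of input $i$. Register $d+1$ holds the state, coded by distinct rationals in $[0,1]$. Registers $d+2$ and $d+3$ hold the work stacks, and register $D$ holds the oracle stack. For the stacks we fix an integer $\lambda\ge2C_0+6$ and code $(b_n)_{n\ge0}$ by $\frac12\sum_nb_n\lambda^{-n}$. Then the instructions act on the register concerned by
\begin{equation}\label{e:affine}
 \text{push }b\colon\ w\mapsto\tfrac b2+\tfrac w\lambda,\qquad
 \text{pop }b\colon\ w\mapsto\lambda\bigl(w-\tfrac b2\bigr),\qquad
 \text{read }b\colon\ w\mapsto2w-b .
\end{equation}

A \emph{transition} $\tau$ is a state together with, if the state pops or reads, a value of the bit. Let $\beta_\tau$ be the code of this state. Let $A_\tau\colon\R^D\to\R^D$ be the rational affine map that applies \eqref{e:affine}, writes the code of the next state into register $d+1$, and leaves the other registers unchanged. Define the non-negative polynomial
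\begin{equation}
 Q(w,w'):=\prod_\tau\Bigl(|w'-A_\tau w|^2+(w_{d+1}-\beta_\tau)^2\Bigr).
\end{equation}
It vanishes if and only if some transition leads from $w$ to $w'$. It does not check that a popped bit is the correct one. This will follow from \eqref{e:bound}.

\subsection{The equations}\label{s:sim}

Let $\beta_0$ be the code of the initial state. Let $h$ be a rational polynomial that equals $1$ at the code of the rejecting state and $0$ at the codes of all other states. Choose $n\ge\max(\deg Q,\deg h)$ and put $\zeta:=\theta/(1-\theta)$. We define two closed expressions,
\begin{equation}\label{e:Phi}
\begin{aligned}
 \Phi&:=(p_0-\zeta\theta)^2+\Sigma_0\bigl((p_0-\zeta x^k)^2\bigr)+\Sigma_0\bigl(x^{2kn}Q(y,y^+)\bigr)\\
 &\qquad+(Y_{d+1}-\beta_0)^2+Y_{d+2}^2+Y_{d+3}^2,\\
 H&:=\Sigma_0\bigl(x^{2kn}h(y_{d+1})\bigr).
\end{aligned}
\end{equation}
All terms of $\Phi$ are non-negative. The first two set the clock, the third enforces the transitions, and the rest fix the initial configuration. The expression $H$ detects rejection.

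\begin{proposition}[simulation]\label{p:sim}
Let $o$ be admissible with stack code $\omega$, and put $\delta(L):=\Phi(L)+(Y_D(L)-\omega)^2$.
\begin{enumerate}[(i)]
\item For every $z\in[0,1]^d$ there is a spacious $L$ with $\delta(L)=0$ and $(Y_1,\dots,Y_d)(L)=z$, such that $H(L)=0$ if and only if $z\in K_o$.
\item If $L$ is lacunary and $\delta(L)=H(L)=0$, then $(Y_1,\dots,Y_d)(L)\in K_o$.
\item There are $C,\gamma>0$, depending only on $d$, such that if $K_o=[0,1]^d$, then $|H(L)|\le C\delta(L)^\gamma$ for all lacunary $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Run the machine on binary expansions of $z$, and store the codes of the successive configurations by Lemma~\ref{l:store}. We have $p_0(1)=\zeta\theta$ and $p_0(l_j)=\zeta l_j^k$. By \eqref{e:next} and \eqref{e:first}, $y^+(l_j)=y(l_{j+1})$ and $Y=y(l_0)$. Hence $\delta(L)=0$. The value $H(L)$ is a sum of positive weights over the times spent in the rejecting state, so the claim follows from Lemma~\ref{l:machine}.

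\smallskip
We prove (ii) and (iii) together. Write $\delta=\delta(L)$. As $H$ is bounded, we may assume that $\delta$ is small. Let $J:=\lfloor\gamma_0\log(1/\delta)\rfloor$, with $J=\infty$ if $\delta=0$. Below, the errors at step $j$ have the form $O(C^j\delta^{\gamma_1})$, with $C$ and $\gamma_1>0$ depending only on $d$. We choose $\gamma_0>0$ so small that they are $O(\delta^{\gamma_1/2})$ for all $j\le J$. If $\delta=0$, all errors vanish.

\pstep{The clock}
Let $l_0>l_1>\cdots$ be the clock points. We claim that for $j\le J$ the point $l_j$ exists and
\begin{equation}\label{e:clock}
 l_j^k=\theta^{j+2}+O(2^{kj/2}\delta^{1/2}).
\end{equation}
Put $l_{-1}:=\frac12$, $P_{-1}:=p_0(1)$ and $P_j:=p_0(l_j)$ for $j\ge0$. Let $E_j:=P_j-\zeta l_j^k$. The first two terms of $\Phi$ give $|E_j|\le\delta^{1/2}l_j^{-k/2}$ for all $j\ge-1$ for which $l_j$ exists.

Suppose that the claim holds up to $j-1$. Then $P_{j-1}\ge\frac12\zeta\theta^{j+1}$. So $l_j$ exists, and by \eqref{e:lac} it is at least a fixed multiple of $2^{-j}$. Since $P_{j-1}=l_j^k+P_j$ and $\zeta/(1+\zeta)=\theta$,
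\[
 l_j^k=\theta\, l_{j-1}^k+\frac{E_{j-1}-E_j}{1+\zeta}=\theta\, l_{j-1}^k+O(2^{kj/2}\delta^{1/2}).
\]
Summing these errors gives \eqref{e:clock}, with a constant that does not depend on $j$.

\pstep{The run}
Write $w(j):=y(l_j)$. By \eqref{e:bound}, \eqref{e:next}, \eqref{e:first} and \eqref{e:clock}, we have $Y=w(0)+O(\delta^{1/2})$, and $y^+(l_j)=w(j+1)+O(C^j\delta^{1/2})$ for $j<J$. The third term of $\Phi$ gives $Q(w(j),y^+(l_j))\le\delta\, l_j^{-k(2n+1)}$, so one of the factors of $Q$ is small. Thus for every $j<J$ there is a transition $\tau_j$ with
\begin{equation}\label{e:step}
 |w(j+1)-A_{\tau_j}w(j)|+|w_{d+1}(j)-\beta_{\tau_j}|=O(C^j\delta^{\gamma_1}).
\end{equation}
Run the machine with oracle $o$, answering its read instructions by the bits of the $\tau_j$. We claim that, for a larger $C$, the last four coordinates of $w(j)$ are within $O(C^j\delta^{\gamma_1})$ of the codes of the state and the stacks after $j$ steps.

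For $j=0$ this follows from the remaining terms of $\delta(L)$. Assume it for some $j<J$. Since the state codes are distinct, $\tau_j$ belongs to the current state. Suppose that $\tau_j$ pops a bit different from the top bit of the stack. Applied to the exact stack code, \eqref{e:affine} then gives a number of modulus at least $\lambda/2-1\ge C_0+2$. The errors are smaller than $1$, so \eqref{e:step} contradicts \eqref{e:bound}. Hence $\tau_j$ is the transition that the machine makes. The maps \eqref{e:affine} multiply errors by at most $\lambda$, and the claim follows for $j+1$.

\pstep{Conclusion}
In case (ii), $J=\infty$ and the simulation is exact. As $H(L)=0$, the run never rejects, so every input is read infinitely often. If the first $N$ bits read from input $i$ are $b_1,\dots,b_N$, then $Y_i=\sum_{\nu\le N}b_\nu2^{-\nu}+2^{-N}w_i(j)$ for some $j$. By \eqref{e:bound}, the bits read form a binary expansion of $Y_i$. Lemma~\ref{l:machine} now gives $(Y_1,\dots,Y_d)\in K_o$.

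In case (iii), no run rejects, whatever its input bits. Hence $h(w_{d+1}(j))=O(\delta^{\gamma_1/2})$ for $j\le J$. By \eqref{e:lac} and \eqref{e:bound}, the later clock points contribute $O(2^{-kJ})$ to $H$. Both bounds are positive powers of $\delta$.
\end{proof}

\section{Universality of the profile}\label{S:univ}

In this section we translate expressions into shape polynomials. In Subsection~\ref{s:combs} a labelled set becomes a rooted comb, and in Subsection~\ref{s:anchor} we remove the need for a root. Subsection~\ref{s:main} contains the main theorems.

\subsection{Combs}\label{s:combs}

A point $l$ with label $i$ will be a branch point whose upper branches have masses $l$ and $r_il$, where
\[
 r_i:=(2+i/D)\,r\in[2r,3r],\qquad i=0,\dots,D .
\]
To read off the label, let $e_i$ be the rational multiple of
\begin{equation}
 a_1^3a_2^3\prod_{j\ne i}(a_2-r_ja_1)\prod_{j=0}^D(a_1-r_ja_2)
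\end{equation}
with $e_i(1,r_i)=1$. It is homogeneous of degree $k$. Thus $e_i(l,r_il)=l^k$, while $e_j(l,r_il)=0$ for $j\ne i$, and $e_j(r_il,l)=0$ for all $j$.

To each expression $F$ we associate a branch polynomial $F^\flat$. Constants, sums and products are kept, $x^\flat(A):=a$, and
\begin{equation}
 (\Sigma_iF)^\flat(A):=\sum_{(A_1,A_2)}e_i(a_1,a_2)F^\flat(A_1).
\end{equation}
This is a branch polynomial by Lemma~\ref{l:calc}. So is the non-negative function
\begin{equation}\label{e:R}
 R(A):=\sum_{(A_1,A_2)}\Bigl(a_1^2a_2^2\prod_{i=0}^D(a_2-r_ia_1)^2(a_1-r_ia_2)^2+\kappa_1(A_2)\sum_{i=0}^De_i(a_1,a_2)^2\Bigr).
\end{equation}
Its first part prescribes the possible mass ratios. Its second part forbids branching in the smaller upper branch.

\begin{lemma}[combs and labelled sets]\label{l:comb}
\leavevmode
\begin{enumerate}[(i)]
\item For every branch $A$ there is a lacunary $L$ such that $F^\flat(A)=F(L)+O(R(A)^{1/(8k)})$ for every closed expression $F$.
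\item For every spacious $L$ there is a rooted tree $A$ with non-atomic measure of mass $\frac12$ such that $R(A)=\kappa_2(A)=0$ and $F^\flat(A)=F(L)$ for every closed expression $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eta:=R(A)^{1/(8k)}$. We may assume that $\eta$ is small, because otherwise $L=\emptyset$ will do. Call a branch point in $A$ \emph{large} if both upper branches have mass greater than $\eta$. The argument includes the case $\eta=0$, in which all error terms vanish.

At a large point, the product of the $2D+2$ linear forms in \eqref{e:R} has modulus at most $\eta^{4k-2}$. Any two of these forms are linearly independent, so all but one of them have modulus at least a fixed multiple of $\max(a_1,a_2)$. The remaining one is therefore $O(\eta^{3k})$. Hence there are a unique ordering $(A_1,A_2)$ and a unique label $i$ with
\begin{equation}\label{e:ratio}
 a_2=r_ia_1+O(\eta^{3k}).
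\end{equation}
We call $A_2$ the \emph{tooth} and $a_1$ the \emph{position} of the point. By \eqref{e:ratio}, $e_i(a_1,a_2)=a_1^k+O(\eta^{3k})$. All other values $e_j(a_1,a_2)$ and $e_j(a_2,a_1)$ are $O(\eta^{3k})$. The second part of \eqref{e:R} now gives $\kappa_1(A_2)\le4\eta^{6k}\le\eta^4$. So a tooth contains no large point.

Of two large points, one lies above the other. Otherwise the paths from the root to them would separate at a third large point, whose tooth would contain one of them. Thus the large points lie on one path, and their teeth are disjoint. In particular, there are at most $1/\eta$ of them. If a large point with masses $a_1,a_2$ lies above one with position $a_1'$, then $a_1'\ge a_1+a_2\ge(1+r)a_1$. The labelled set $L$ of positions is therefore lacunary.

We show by induction on the expression $F$ that
\begin{equation}\label{e:ind}
 F^\flat(A')=F(L,a')+O(\eta)
\end{equation}
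whenever $A'$ is $A$, or is the branch $A_1$ of a large point. Only the operators $\Sigma_i$ need an argument. The large points in $A'$ are exactly those with position less than $a'$. By \eqref{e:lac}, \eqref{e:ratio} and the induction hypothesis, they contribute $(\Sigma_iF)(L,a')+O(\eta)$ to $(\Sigma_iF)^\flat(A')$. At any other branch point $e_i(a_1,a_2)=O(\eta\, a_1a_2)$, so by \eqref{e:summable} these contribute $O(\eta)$. This proves \eqref{e:ind}. For closed $F$ we have $F(L,a)=F(L)$, because $L\subseteq(0,a)$.

\smallskip
(ii) Take the segment $[0,\frac12]$, rooted at $\frac12$. The intervals $(l,l+r_il)$, $l\in L_i$, $0\le i\le D$, are disjoint and contained in it. Equip their complement with Lebesgue measure, and attach at each $l\in L_i$ a ray of mass $r_il$. The upper branches at $l$ then have masses $l$ and $r_il$, and the second is a ray. All claims follow from the properties of the $e_i$.
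\end{proof}

\subsection{Choosing a root}\label{s:anchor}

Let $B_0$ be the rooted tree consisting of four rays of mass $\frac1{16}$, joined in the balanced shape by edges without mass. We mark the root of a comb by attaching two copies of $B_0$ to it. For the three branches at a branch point, put
\[
 W:=a^2\kappa_2(B)\kappa_2(C),
\]
and let $W_0:=\frac14\kappa_2(B_0)^2$, a positive rational number. For a branch polynomial $G$ define
\begin{equation}
 \Lambda(G):=\frac1{2W_0}\sum_{(A,B,C)}W\,G(A).
\end{equation}
Finally, let
\begin{equation}
 \Xi:=\sum_{(A,B,C)}W(W-W_0)^2+(\Lambda(1)-1)^2+\Lambda(R),\qquad F^\sharp:=\Lambda(F^\flat).
\end{equation}
By Lemma~\ref{l:calc}, these are rational shape polynomials. The three terms of $\Xi$ are non-negative.

\begin{proposition}[trees and labelled sets]\label{p:interp}
There is $\gamma>0$ such that the following hold.
\begin{enumerate}[(i)]
\item For every $\tx\in\Tc$ there is a lacunary $L$ with $F^\sharp(\tx)=F(L)+O(\Xi(\tx)^\gamma)$ for every closed expression $F$.
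\item For every spacious $L$ there is $\tx\in\Tc$ with $\Xi(\tx)=0$ and $F^\sharp(\tx)=F(L)$ for every closed expression $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $\delta:=\Xi(\tx)$ is small. Since $W\le(abc)^2$, the values $W\le\delta^{1/2}$ add up to at most $\delta^{1/4}$ by \eqref{e:summable}. Every other value satisfies $|W-W_0|\le\delta^{1/4}$. These other terms come in pairs $(A,B,C)$, $(A,C,B)$. As $|\Lambda(1)-1|\le\delta^{1/2}$, there is exactly one such pair. For its branch $A$ and every branch polynomial $G$,
\[
 \Lambda(G)=G(A)+O(\delta^{1/4}).
\]
In particular, $R(A)=O(\delta^{1/4})$. Now apply Lemma~\ref{l:comb}(i).

\smallskip
(ii) Join the comb $A$ from Lemma~\ref{l:comb}(ii) and two copies of $B_0$ at a new branch point $v$. At every other branch point, $\kappa_2$ vanishes on the two branches that point away from $v$, so $W=0$ in all orderings. At $v$, we have $W=W_0$ in the two orderings that start with $A$, and $W=0$ in the others. Hence $\Lambda(G)=G(A)$ for all $G$, and the claim follows.
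\end{proof}

\subsection{The main theorems}\label{s:main}

\begin{theorem}[universality]\label{t:univ}
For every $d\in\N$ there are $m\in\N$ and a rational linear map $\pi\colon\R^{\Cl_m}\to\R^d$ such that the following hold.
\begin{enumerate}[(i)]
\item For every compact $K\subseteq[0,1]^d$ there is a linear functional $\varphi$ with $\varphi\ge0$ on $\Pm_m$ and
\[
 \pi\bigl(\{p\in\Pm_m:\varphi(p)=0\}\bigr)=K .
\]
\item The functional $\varphi$ can be chosen rational if and only if $K$ is effectively closed.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\omega\in[0,1]$ define the non-negative shape polynomial
\begin{equation}
 \Psi_\omega:=\Xi+(\Phi^\sharp)^2+(Y_D^\sharp-\omega)^2 .
\end{equation}
Its order is bounded independently of $\omega$. Choose $m$ such that $\Psi_\omega+(H^\sharp)^2$ and $Y_1^\sharp,\dots,Y_d^\sharp$ have order $m$. Let $\pi$ be the linear map that represents $(Y_1^\sharp,\dots,Y_d^\sharp)$.

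Given $K$, choose an admissible $o$ with $K_o=K$. Let $\omega$ be its stack code, and let $\varphi$ represent $\Psi_\omega+(H^\sharp)^2$. Suppose that $\varphi(\Sh_m(\tx))=0$. Then $\Xi(\tx)=0$, so Proposition~\ref{p:interp}(i) gives a lacunary $L$ with $F^\sharp(\tx)=F(L)$ for all closed $F$. Hence $\delta(L)=H(L)=0$, and $\pi(\Sh_m(\tx))\in K$ by Proposition~\ref{p:sim}(ii). Conversely, let $z\in K$. Propositions~\ref{p:sim}(i) and \ref{p:interp}(ii) give a tree $\tx$ with $\varphi(\Sh_m(\tx))=0$ and $\pi(\Sh_m(\tx))=z$. This proves (i).

If $K$ is effectively closed, we can take $o$ with finitely many ones. Then $\omega$ and $\varphi$ are rational. The converse is Corollary~\ref{c:eff}.
\end{proof}

\begin{theorem}[undecidability]\label{t:undec}
There is $m\in\N$ such that no algorithm decides, for a given rational linear functional $\varphi$, whether $\varphi\ge0$ on $\Pm_m$. The same holds for the question whether $\varphi>0$ on $\Pm_m$.
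\end{theorem}

\begin{proof}
Take $d=1$. Given a Turing machine, consider the program that simulates it and lists the interval $(-1,2)$ if and when it halts. Let $e$ be the number of this program and $o=1^e000\cdots$. The stack code $\omega$ of $o$ is a rational number that can be computed from the given machine. We have $K_o=\emptyset$ if the machine halts, and $K_o=[0,1]$ otherwise. By the previous proof, $\Psi_\omega+(H^\sharp)^2>0$ on $\Tc$ if and only if the machine halts. This proves the second statement.

Suppose that the machine does not halt. Let $\tx\in\Tc$, and let $L$ be as in Proposition~\ref{p:interp}(i). Then $\delta(L)$ is bounded by a constant times a positive power of $\Psi_\omega(\tx)$. By Proposition~\ref{p:sim}(iii), the same is true of $|H(L)|$, and hence of $|H^\sharp(\tx)|$. The constants and exponents do not depend on the machine, and $\Psi_\omega$ is bounded uniformly in $\omega$. So there are fixed integers $M$ and $N$ such that
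\begin{equation}\label{e:ineq}
 M\Psi_\omega-(H^\sharp)^{2N}\ge0\quad\text{on }\Tc .
\end{equation}
If the machine halts, Propositions~\ref{p:sim}(i) and \ref{p:interp}(ii) give a tree with $\Psi_\omega=0$ and $H^\sharp\ne0$, and \eqref{e:ineq} fails. The left-hand side of \eqref{e:ineq} is a rational shape polynomial of fixed order that can be computed from the machine. Deciding its non-negativity would therefore solve the halting problem.
\end{proof}

\begin{remark}[larger samples and rooted trees]
Both theorems remain true for all larger $m$. They also hold for rooted binary trees, which are the setting of \cite{BP24,CSW17,HS22}. In that case Subsection~\ref{s:anchor} is not needed. One takes $\Xi=R$ and $F^\sharp=F^\flat$, and uses the segment $[0,1]$ in Lemma~\ref{l:comb}(ii).
\end{remark}

\section{Permutations and graphs}\label{S:other}

In this section we carry the results over to two other limit theories. The profile of order $m$ for permutations is the set of laws of the pattern of $m$ points sampled from a permuton \cite{HKMRS13}. The profile for graphs is the set of laws of the graph induced on $m$ vertices sampled from a graphon. We refer to rational linear functionals of these laws as \emph{density polynomials}. They again form an algebra.

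\begin{theorem}[other limit theories]\label{t:other}
Theorems~\ref{t:univ} and \ref{t:undec} hold for the profiles of permutations. Theorem~\ref{t:univ} holds for the profiles of graphs.
\end{theorem}

In both theories, the sampling argument in the proof of Theorem~\ref{t:approx} shows that the objects of size $N$ approximate the profile within $O(N^{-1/2})$. So Corollary~\ref{c:eff} remains true. Apart from this, the proofs in Subsection~\ref{s:main} use only Proposition~\ref{p:interp}, and only for the finitely many expressions $\Phi,H,Y_1,\dots,Y_D$. Theorem~\ref{t:univ} needs its part (i) only when $\Xi=0$. It therefore suffices to construct $\Xi$ and $F^\sharp$ with these properties. We do so through interval partitions.

\subsection{Interval partitions}

The components $(l,l+b)$ of an open set $U\subseteq(0,1)$ are its \emph{blocks}. \emph{Block expressions} are functions of $U$ and $x\in[0,1]\setminus U$. They are built from rational constants and $x$ by sums, products and the operators
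\begin{equation}
 (\Gamma_jG)(U,x):=\sum_{\text{blocks with }l+b\le x}b^j\,G(U,l),\qquad j\ge3 .
\end{equation}
An expression $F$ gives a block expression $F^\circ$ if we replace each $\Sigma_i$ by the sum over blocks with weight $e_i(l,b)$. This is allowed because $b^3$ divides $e_i(l,b)$. Let
\[
 \rho(U):=\sum_{\text{blocks}}b^4\prod_{i=0}^D(b-r_il)^2 ,
\]
which is also the value of a block expression at $x=1$.

\begin{lemma}[interval partitions and labelled sets]\label{l:blocks}
For every $U$ there is a lacunary $L$ with $F^\circ(U,1)=F(L)+O(\rho(U)^{1/(8k)})$ for all closed $F$. For every spacious $L$ there is $U$ with $\rho(U)=0$ and $F^\circ(U,1)=F(L)$ for all closed $F$.
\end{lemma}

\begin{proof}
Let $\eta:=\rho(U)^{1/(8k)}$, which we may assume to be small. As in \eqref{e:ratio}, every block with $b>\eta$ satisfies $b=r_il+O(\eta^{3k})$ for a unique $i$. Blocks are disjoint, so the left endpoints of these blocks, labelled by $i$, form a lacunary set. For the other blocks, $\sum b^3\le\eta^2$. The first claim follows by the induction that proved \eqref{e:ind}. For the second, use the blocks $(l,l+r_il)$, $l\in L_i$.
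\end{proof}

\subsection{Permutations}

A permutation is \emph{layered} if it is an increasing sequence of decreasing runs, or equivalently if it avoids $231$ and $312$. An open set $U$ defines a layered permuton $\mu_U$. It is uniform on the antidiagonal of $I\times I$ for each block $I$, and on the diagonal elsewhere. Points sampled from the same block form a layer, and points outside $U$ form layers of size one. Every permuton in which $231$ and $312$ have density zero is of this form; this is Gnedin's representation of composition structures \cite{Gne97}.

\begin{proof}[Proof of Theorem~\ref{t:other} for permutations]
We claim that every block expression is a rational linear combination of probabilities of the following kind: finitely many points sampled from $\mu_U$ all lie to the left of $x$, and form a given labelled pattern. This class contains $1$ and $x$, and its span is closed under products. To apply $\Gamma_j$ to such a probability, add $j$ points and require that they form exactly the last layer. This proves the claim. Hence there are density polynomials $F^\sharp$ and $\rho^\sharp$ whose values at $\mu_U$ are $F^\circ(U,1)$ and $\rho(U)$.

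Let $\Xi$ be the sum of $(\rho^\sharp)^2$ and the densities of $231$ and $312$. Lemma~\ref{l:blocks} gives part (ii) of Proposition~\ref{p:interp}, and part (i) when $\Xi=0$.

Now let $\delta=\Xi(\mu)$ be small and positive, and sample $N=\lfloor\delta^{-1/3}\rfloor$ points from $\mu$. By a union bound over triples, they form a layered permutation with probability at least $\frac56$. By Chebyshev's inequality, with probability at least $\frac12$ their pattern densities up to any fixed order are within $O(N^{-1/2})$ of those of $\mu$. Take a sample with both properties, and turn its layers into blocks of proportional length. We obtain $U$ such that the finitely many density polynomials in question differ by $O(\delta^{1/6})$ between $\mu$ and $\mu_U$. In particular $\rho(U)=O(\delta^{1/6})$, and Lemma~\ref{l:blocks} gives part (i).
\end{proof}

\subsection{Graphs}

A graph carries no order on its vertices, so we supply one by a half graph. Given $U$, let $G_U$ be the graphon with three parts $V_1,V_2,V_3$ of mass $\frac13$ defined as follows.
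\begin{itemize}
\item $V_1$ and $V_2$ are copies of $[0,1]$. Two vertices of $V_1$ are adjacent if they lie in the same block of $U$. The part $V_2$ is independent, and $v\in V_1$ is adjacent to $u\in V_2$ if $v<u$.
\item $V_3$ is the balanced blow-up of the Paley graph $P$ on $17$ vertices. It is joined completely to $V_1$ and not at all to $V_2$.
\end{itemize}
The graph $P$ is vertex transitive and $8$-regular, and has no clique or independent set of size four. For any two of its vertices, eight others are adjacent to exactly one of them.

\begin{proof}[Proof of Theorem~\ref{t:other} for graphs]
We list finitely many equations between density polynomials that hold for every $G_U$. We then show that they force the structure of $G_U$ on $V_1$ and between $V_1$ and $V_2$.

\pstep{The parts}
In a graphon $G$, let $f(v)$ be the probability that $v$ and $16$ sampled vertices induce a copy of $P$. Consider an induced copy of $P$ in $G_U$. If it has two vertices in $V_3$, then it has at least ten, since vertices outside $V_3$ do not distinguish vertices of $V_3$. It then has no vertex outside $V_3$, because such a vertex would have ten neighbours or ten non-neighbours. On the other hand, the copy has at most three vertices in $V_2$ and at most nine in $V_1$. So it lies in $V_3$. Thus $f=f_0\mathbf 1_{V_3}$ in $G_U$, for a rational $f_0>0$ that does not depend on $U$.

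We impose $\E[f^2(f-f_0)^2]=0$ and $\E[f]=f_0/3$. In any graphon satisfying these equations, $f/f_0$ is the indicator of a set $V_3$ of mass $\frac13$. Let $g(v)$ be the density of the neighbourhood of $v$ in $V_3$. We impose
\[
 \E\bigl[(1-f/f_0)\,g^2(1-g)^2\bigr]=0,\qquad\E\bigl[(1-f/f_0)\,g\bigr]=\tfrac13 .
\]
Then $g$ splits the complement of $V_3$ into parts $V_1=\{g=1\}$ and $V_2=\{g=0\}$ of mass $\frac13$. The indicators of the three parts are polynomials in rooted subgraph densities. Hence, given these equations, the densities of subgraphs with prescribed parts are density polynomials. From now on we normalize each part to mass one.

\pstep{The order}
We require density zero for the configuration of $v,v'\in V_1$ and $u,u'\in V_2$ in which $vu$ and $v'u'$ are edges but $vu'$ and $v'u$ are not. Then the bipartite graphon between $V_1$ and $V_2$ is a threshold graphon \cite{DHJ08}. That is, the vertices of both parts have uniformly distributed positions in $[0,1]$, and $v$ is adjacent to $u$ if $v<\phi(u)$, for some non-decreasing $\phi$. The edge density is $\int\phi$, and the mean squared degrees of the two sides are $\int\phi^2$ and $2\int(1-u)\phi(u)\,\mathrm du$. We require these to be $\frac12$, $\frac13$ and $\frac13$. This gives $\int(\phi(u)-u)^2\,\mathrm du=0$, so $\phi$ is the identity.

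\pstep{The blocks}
We require density zero for induced paths on three vertices of $V_1$. Then $V_1$ consists of disjoint cliques and isolated vertices \cite{Jan16}. We also require density zero for the configuration $v<u<v'<u'<v''$, with $u,u'\in V_2$ and $v,v',v''\in V_1$, in which $vv''$ is an edge and $vv'$ is not. Then each clique consists, up to a null set, of the vertices of $V_1$ with position in an interval. These intervals are the blocks of an open set $U$.

\pstep{Block expressions}
We claim that every block expression of $U$ is a rational linear combination of probabilities of the following kind: finitely many vertices sampled from $V_1$ and $V_2$ induce given edges within $V_1$ and between the parts, and those in $V_1$ lie to the left of $x$. Again only $\Gamma_j$ needs an argument. Add pairwise adjacent vertices $v_1,\dots,v_{j-1}\in V_1$ and a vertex $u\in V_2$ with $v_1<u<v_2$. They lie in a common block of length $b$ with probability $b^j/6$. Require that the old vertices from $V_1$ are adjacent to $u$ and not to $v_1$. This says that they lie to the left of that block, and the claim follows.

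We obtain density polynomials $F^\sharp$ and $\rho^\sharp$ with values $F^\circ(U,1)$ and $\rho(U)$. Add the equation $\rho^\sharp=0$. Write each equation as the vanishing of a density polynomial, and let $\Xi$ be the sum of the squares of these polynomials. Lemma~\ref{l:blocks} gives part (ii) of Proposition~\ref{p:interp}, and part (i) when $\Xi=0$.
\end{proof}

\section{Examples: faces, constants and inequalities}\label{S:ex}

In this section we derive the consequences announced in the introduction. By Theorem~\ref{t:other}, the first three also hold for permutations and graphs, and the fourth holds for permutations.

\begin{corollary}[a universal convex set]\label{c:convex}
Let $m$ and $\pi$ be as in Theorem~\ref{t:univ}. Every non-empty compact convex $K\subseteq[0,1]^d$ is the image under $\pi$ of an exposed face of $\Mm_m$.
\end{corollary}

\begin{proof}
The functional $\varphi$ of Theorem~\ref{t:univ} is non-negative on $\Mm_m$. Its zero set in $\Mm_m$ is the convex hull of its zero set in $\Pm_m$, and so has image $\operatorname{conv}K=K$.
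\end{proof}

For instance, fix a convex set $K$ in the unit square. Then there is one linear condition on the $m$-leaf marginal of a sampling consistent family under which two fixed statistics of that marginal range exactly over $K$.

\begin{corollary}[no tame description]
For all large $m$, neither $\Pm_m$ nor $\Mm_m$ is definable in an o-minimal expansion of the real field. In particular, neither is semialgebraic, and $\Mm_m$ is not a projection of a spectrahedron.
\end{corollary}

\begin{proof}
If $\Pm_m$ is definable, then so is $\Mm_m$, by Carath\'eodory's theorem. If $\Mm_m$ is definable, then by Corollary~\ref{c:convex} so is the set of extreme points of every compact convex subset of $[0,1]^2$. This set can be countably infinite, which is impossible in an o-minimal structure.
\end{proof}

A real number is \emph{upper semicomputable} if it is the limit of a computable non-increasing sequence of rationals. This class contains all computable numbers, and also numbers that are not computable.

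\begin{corollary}[extremal constants]
A real number is the maximum of a rational shape polynomial over the trees in $\Tc$ that satisfy finitely many equations between rational shape polynomials if and only if it is upper semicomputable. One fixed order suffices for all such numbers.
\end{corollary}

\begin{proof}
If $s\in[0,1]$ is upper semicomputable, then $[0,s]$ is effectively closed, and Theorem~\ref{t:univ} applies with $d=1$. The general case follows by adding an integer to the objective. Conversely, combine the equations into one by taking a sum of squares. By Corollary~\ref{c:eff}, the feasible values of the objective form an effectively closed subset of a known bounded interval. By compactness, the rationals that exceed its maximum can be listed.
\end{proof}

\begin{corollary}[unprovable inequalities]
For $m$ as in Theorem~\ref{t:undec}, the set of rational linear inequalities $\varphi\ge0$ that hold on $\Mm_m$ is not recursively enumerable. Hence every sound proof system with checkable proofs misses one of them.
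\end{corollary}

\begin{proof}
An inequality holds on $\Mm_m$ if and only if it holds on $\Pm_m$. By Theorem~\ref{t:approx}, the false inequalities can be listed. If the true ones could be listed too, validity would be decidable.
\end{proof}

\begin{remark}[what remains open]
Without constraints, the maximum of a rational shape polynomial is a computable number by Theorem~\ref{t:approx}. We do not know which computable numbers occur. In particular, the question from \cite{CSW17} on the arithmetic nature of the inducibility of a single tree is not answered here. We also do not know the smallest $m$ for which Theorem~\ref{t:univ} or Theorem~\ref{t:undec} holds.
\end{remark}

\end{document}
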